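# A Dichotomy for Testing Visibly Pushdown Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residual-String Equality, denoted $\mathtt{ResStringEq}$, and the Dyck languages with at least two types of parentheses have testing complexity $n^{2/5+o(1)}$. For non-adaptive testers their complexity is $n^{1/2+o(1)}$. We show that these exponents govern the entire class of well-matched visibly pushdown languages, that is, the tag encodings of regular tree languages.

Our main result is a dichotomy for languages in this class that have a neutral letter, such as white space. Either the language can be tested with $n^{o(1)}$ queries, or $\mathtt{ResStringEq}$ reduces to testing it. In the second case its query complexity is exactly $n^{2/5+o(1)}$, and $n^{1/2+o(1)}$ non-adaptively. The dichotomy holds under both Hamming distance and edit distance. Under edit distance, the two upper bounds hold for every language in the class, with or without a neutral letter.

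## 1 Introduction

A tester for a language $L$ reads a few positions of a word $w$ of length $n$. It should accept if $w\in L$, and reject if more than $\epsilon n$ changes are needed to bring $w$ into $L$. Alon, Krivelevich, Newman and Szegedy [AKNS01] showed that constantly many queries suffice for every regular language, but not for every context-free language.

Beyond the regular languages, the best understood case is $\mathtt{Dyck}_m$, the balanced words over $m\ge2$ types of parentheses. Parnas, Ron and Rubinfeld [PRR03] tested it with $\widetilde O(n^{2/3})$ queries. Fischer, Magniez and Starikovskaya [FMS18] improved this to $O(n^{2/5+\delta})$ for every $\delta>0$, and introduced the following property.

**Definition 1.1** (Residual-String Equality). For $s\in\{0,1,*\}^n$, let $\mathrm{Res}(s)$ be $s$ with its stars erased. The property $\mathtt{ResStringEq}$ consists of the pairs $(s,s')$ with $\mathrm{Res}(s)=\mathrm{Res}(s')$.

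Strauss [Str26] proved that testing $\mathtt{ResStringEq}$, and hence $\mathtt{Dyck}_m$, requires $\Omega(n^{2/5})$ queries, and $\Omega(\sqrt n)$ non-adaptive queries. The same paper gives a non-adaptive tester with $O(n^{1/2+\delta})$ queries. Jackman, Palit and Raskhodnikova [JPR27] independently obtained both lower bounds for $\mathtt{Dyck}_m$. They asked for a characterization of the query complexity of natural subclasses of the context-free languages.

We give such a characterization for visibly pushdown languages [AM04] with a neutral letter. A Dyck language only requires matching tags to have the same name. A visibly pushdown language may impose any finite-state condition on the tree that the tags describe, as an XML schema does.

**Definition 1.2** (visibly pushdown languages). Let $\Sigma$ be partitioned into *opening*, *closing* and *plain* symbols. A *visibly pushdown language* (VPL) is generated by a grammar whose productions have the forms
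$$X\to\lambda,\qquad X\to aY,\qquad X\to\langle\, Y\,\rangle\, Z .$$
Here $\lambda$ is the empty word, $a$ is plain, $\langle$ is any opening symbol and $\rangle$ is any closing symbol. A plain symbol is *neutral* if inserting or deleting it never affects membership.

These are the *well-matched* VPLs of [AM04], and we consider no others.

### 1.1 Our results

Our main result says that $\mathtt{ResStringEq}$ is the only source of polynomial query complexity in this class.

**Theorem 1.3** (dichotomy). *Let $L$ be a VPL with a neutral letter. Exactly one of the following holds, and the same case holds under Hamming distance and under edit distance.*

1. *For all constants $\epsilon,\delta>0$, there is a non-adaptive $\epsilon$-tester for $L$ that makes $O(n^{\delta})$ queries.*
2. *Testing $\mathtt{ResStringEq}$ reduces to testing $L$. For some constant $\epsilon>0$, every $\epsilon$-tester for $L$ makes $\Omega(n^{2/5})$ queries, and every non-adaptive one makes $\Omega(\sqrt n)$ queries. For all constants $\epsilon,\delta>0$, there is an $\epsilon$-tester with $O(n^{2/5+\delta})$ queries and a non-adaptive one with $O(n^{1/2+\delta})$ queries.*

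So the only possible pairs of adaptive and non-adaptive exponents are $(0,0)$ and $(2/5,1/2)$. Both occur: with a neutral letter added, $\mathtt{Dyck}_1$ falls in the first case and $\mathtt{Dyck}_2$ in the second. The case is determined by a combinatorial condition that we call *separability* (Definition 3.4).

Under edit distance, the upper bounds need no neutral letter.

**Theorem 1.4** (upper bounds). *For every VPL $L$ and all constants $\epsilon,\delta>0$, there is an $\epsilon$-tester for $L$ under edit distance that makes $O(n^{2/5+\delta})$ queries in two rounds. There is also a non-adaptive one that makes $O(n^{1/2+\delta})$ queries.*

By Theorem 1.3, neither exponent can be lowered.

**Related work.** Bathie, Fijalkow and Mascle [BFM25] classified the regular languages by their query complexity. François, Magniez, de Rougemont and Serre [FMRS16] tested VPLs under edit distance in the streaming model, where the whole input is read. Constant-query testers for regular tree languages and context-free languages are known under the much weaker edit distance with moves [MR07, FMR10].

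Our testers build on several earlier ideas:

- Repairing a word inside a strongly connected component comes from [AKNS01].
- Estimating unmatched parentheses, and the planar graph of matched blocks, come from [PRR03].
- Recursion with birthday sampling comes from [FMS18].
- Sampling fixed blocks in advance comes from [Str26].

**What is not proved.** We do not treat context-free languages that are not VPLs, or Hamming distance in the absence of a neutral letter. We bound queries and not running time. We make no attempt to optimize the $n^\delta$ factor or the dependence on $\epsilon$.

### 1.2 Organization

Section 2 is a technical overview, and Section 3 contains preliminaries. The reduction from $\mathtt{ResStringEq}$ appears in Section 4. Section 5 presents the testers and derives Theorems 1.3 and 1.4. Two supporting lemmas are proved in the appendices.

## 2 Technical overview

### 2.1 The testers

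Sampling gives an approximate picture of which parts of the input are matched with which. From this picture we cut the input into single intervals and matched pairs of intervals. For a Dyck language, each piece can then be checked on its own. For a general VPL, the requirement on a piece depends on the nonterminals above it, and the tester does not know them.

Nonterminals in the same strongly connected component are interchangeable at a cost of $O(1)$ edits, so only the component of a piece matters. There are still exponentially many ways to assign components to the pieces. A small sample could therefore agree with some assignment by accident.

We avoid this by making the assignment canonical. To test against a component $C$, we first examine *all* pieces against the components below $C$. We remove the large subtrees that those components explain. In a valid word, what remains belongs to $C$, and it can be checked by sampling.

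The recursion splits each block into $M$ sub-blocks, where $M$ is a small power of $n$. Each exhaustive step moves to a lower component, so together these steps cost a factor of only $M^{O(1)}$. Each remaining step samples about $\sqrt M$ sub-blocks, which is enough to catch matched pairs. This gives the exponent $1/2$.

A first round of $\widetilde O(n^{2/5})$ queries locates the matched pairs down to scale $n^{4/5}$. Birthday sampling is then needed only below that scale, which gives the exponent $2/5$.

### 2.2 The dichotomy

Birthday sampling is used only to compare the two sides of a matched pair. Suppose that we check each side separately, and verify only that their heights agree. This takes $n^{o(1)}$ queries. It certifies that the input is close to a word with a short *decoupled* derivation, in which the two sides of a step may come from different derivations. If all such words are close to $L$, we are done.

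Otherwise, some fixed word $W$ has a short decoupled derivation but is far from $L$. We blow up each decoupled step of $W$ into a long series of cycles of the grammar. A string $s$ controls the left sides of the cycles, and a string $s'$ controls the right sides.

If the residual strings agree, the result is in $L$. If they are far apart, every cheap repair of the result must align the two sides of each decoupled step somewhere. Keeping just those places gives a cheap repair of $W$, which is impossible.

## 3 Preliminaries

**Property testing.** We write $\mathrm{ed}(x,y)$ for the least number of insertions and deletions that turn $x$ into $y$. Allowing substitutions would change it by a factor of at most $2$. A word of length $n$ is *$\epsilon$-far* from $L$ if its distance from $L$ exceeds $\epsilon n$. An *$\epsilon$-tester* accepts members and rejects $\epsilon$-far words, each with probability at least $2/3$.

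We use the following lower bounds.

**Theorem 3.1** ([Str26, Theorems 1.2 and 1.4]). *For some constant $\epsilon>0$, every $\epsilon$-tester for $\mathtt{ResStringEq}$ under Hamming distance makes $\Omega(n^{2/5})$ queries, and every non-adaptive one makes $\Omega(\sqrt n)$ queries.*

**Heights and arcs.** The *height* $\mathrm{ht}(x)$ is the number of opening symbols of $x$ minus the number of closing symbols. Match opening and closing symbols in the usual non-crossing way, ignoring their names. A matched pair is an *arc*.

Let $\mathrm{op}(x)$ and $\mathrm{cl}(x)$ count the unmatched opening and closing symbols, and let $\mathrm{unm}=\mathrm{op}+\mathrm{cl}$. Then $\mathrm{op}(x)$ is the maximum of $\mathrm{ht}$ over suffixes of $x$, and $\mathrm{cl}(x)$ is the maximum of $-\mathrm{ht}$ over prefixes. A single edit changes each of these quantities by at most $1$. The word $x$ is *balanced* if $\mathrm{unm}(x)=0$. In a word $xyz$, the number of arcs between $x$ and $z$ is
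$$\max\bigl\{0,\ \min\{\mathrm{op}(x)-\mathrm{cl}(y),\ \mathrm{cl}(z)-\mathrm{op}(y)\}\bigr\}.\tag{1}$$

**Components and contexts.** Fix a grammar $G$ for $L\neq\emptyset$ with start symbol $S$, in which every nonterminal derives some word. A *component* is a maximal set of mutually reachable nonterminals. Give the components *ranks* $1,\dots,D$ so that productions never increase the rank.

A *$C$-context* is a pair of words $(u,v)$ with $A\Rightarrow^* uBv$ for some $A,B$ in the component $C$. The path from $A$ to $B$ is its *spine*, and $u$ and $v$ are its *left part* and *right part*. The word $uv$ is balanced. The *height* of the context, and of each of its parts, is $\mathrm{unm}(u)=\mathrm{unm}(v)$. If the height is $0$, then $v=\lambda$.

Let $\mathcal L_C$ be the set of nonterminals $Y$ such that $A\Rightarrow^* xYyBv$ for some $A,B\in C$ and words $x,y,v$. Define $\mathcal R_C$ in the same way, with $Y$ to the right of $B$.

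We call $C$ *branching* if some $A\in C$ derives a form with two nonterminals from $C$. In that case $C\subseteq\mathcal L_C\cap\mathcal R_C$, so the factors of left parts and the factors of right parts are the same words. If $C$ is not branching, it is disjoint from $\mathcal L_C\cup\mathcal R_C$.

**Definition 3.2** (relaxed derivations). A *macro-step* is a rule $A\to uBv$, where $A$ and $B$ are any nonterminals of one component $C$.

- It is *coupled* if $(u,v)$ is a $C$-context.
- It is *decoupled* if $u$ and $v$ are a left part and a right part of possibly different $C$-contexts of equal height.

A *coupled* (resp., *decoupled*) *derivation* uses productions of $G$ and macro-steps of that kind. Its *size* is its number of steps. For each of the two kinds, define
$$\mathrm{cost}_A(z)=\min\{\text{size}+\mathrm{ed}(z,z')\}\quad\text{over derivations } A\Rightarrow^* z',$$
$$\mathrm{cost}_C(u,v)=\min\{\text{size}+\mathrm{ed}(u,u')+\mathrm{ed}(v,v')\}\quad\text{over derivations } A\Rightarrow^*u'Bv' \text{ with } A,B\in C.$$
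The symbol $\bot$ stands for an unspecified side. That is, $\mathrm{cost}_C(u,\bot)=\min_v\mathrm{cost}_C(u,v)$, and $\mathrm{cost}_C(\bot,v)$ is defined symmetrically.

Note that $\mathrm{cost}_C(u,v)\le|u|+|v|$. The next lemma is proved in Appendix A.

**Lemma 3.3** (gluing). *There is a constant $c\geq1$, depending only on $G$, for which the following hold. Items 1–4 hold for both kinds of cost, and Items 2–4 also hold with left and right interchanged.*

1. *$\mathrm{cost}_C(u_1u_2,v_2v_1)\le\mathrm{cost}_C(u_1,v_1)+\mathrm{cost}_C(u_2,v_2)+c$. Also, $\mathrm{cost}_A(uzv)\le\mathrm{cost}_C(u,v)+\mathrm{cost}_X(z)+c$ for $A,X\in C$.*
2. *If $Y\in\mathcal L_C$, then $\mathrm{cost}_C(z,\lambda)\le\mathrm{cost}_Y(z)+c$.*
3. *If $C$ is branching, then $\mathrm{cost}_C(uv,\lambda)\le\mathrm{cost}_C(u,v)+c$.*
4. *If $z$ is a factor of the left part of a $C$-context, then $\mathrm{cost}_C(z,\lambda)\le c\,(\mathrm{unm}(z)+1)$.*
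5. *For the decoupled cost, $\mathrm{cost}_C(u,v)\le c\,\bigl(\mathrm{cost}_C(u,\bot)+\mathrm{cost}_C(\bot,v)+\mathrm{unm}(uv)+1\bigr)$.*
6. *For the coupled cost, $\mathrm{ed}(z,L)\le c\cdot\mathrm{cost}_S(z)$.*

The dichotomy turns on whether Item 6 survives decoupling.

**Definition 3.4** (separability). The grammar $G$ is *separable* if there is a constant $c'$ such that the decoupled cost satisfies $\mathrm{ed}(z,L)\le c'\cdot\mathrm{cost}_S(z)$ for every word $z$.

Finally, a neutral letter lets us pass from edit distance to Hamming distance. The proof is in Appendix B.

**Lemma 3.5.** *Suppose that $L$ has a neutral letter. For every $\epsilon>0$ there is $\epsilon'>0$ such that every sufficiently long word that is $\epsilon$-far from $L$ in Hamming distance is $\epsilon'$-far from $L$ in edit distance.*

## 4 Lower bound

**Theorem 4.1.** *Suppose that $G$ is not separable and that $L$ has a neutral letter. For every $\epsilon>0$ there are $\epsilon'>0$ and, for each large $n$, a map $\Phi$ from pairs $(s,s')\in\{0,1,*\}^n\times\{0,1,*\}^n$ to words of a fixed length $\Theta(n)$, such that:*

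1. *Each symbol of $\Phi(s,s')$ depends on at most one fixed position of $(s,s')$.*
2. *If $(s,s')\in\mathtt{ResStringEq}$, then $\Phi(s,s')\in L$.*
3. *If $(s,s')$ is $\epsilon$-far from $\mathtt{ResStringEq}$, then $\Phi(s,s')$ is $\epsilon'$-far from $L$ in edit distance.*

We first show that a nearly self-contained part of a valid word is nearly valid.

**Claim 4.2.** *Let $z\in L$, and let $P$ be a union of $k$ intervals of $z$. If at most $d$ arcs have exactly one end in $P$, then $\mathrm{ed}(z_P,L)=O(k+d+1)$. The hidden constant depends only on $G$.*

*Proof.* In a derivation tree of $z$, merge each $\lambda$-leaf into its parent. Each node now writes one or two positions. Call a node *kept* if all its positions are in $P$, *free* if none is, and *mixed* otherwise. There are at most $d$ mixed nodes.

An edge of the tree corresponds to two consecutive positions of $z$: the terminal written just before the child, and the child's first terminal. Hence at most $2k$ edges join a kept node to a free node. Cut these edges and all edges at mixed nodes, which is $O(k+d)$ edges in total.

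Consider a free piece with $r$ cut edges below it. It consists of $O(r+1)$ single nodes, contexts and complete subtrees. Replace each context and subtree by a shortest one with the same boundary nonterminals. The resulting word is in $L$, and it consists of $z_P$ and $O(k+d+1)$ other symbols. ∎

### 4.1 The reduction

Let $c_1\ge c$ be a sufficiently large constant that depends only on $G$. Since $G$ is not separable, some word $W$ has a decoupled derivation from $S$ of size $t$ with
$$\mathrm{ed}(W,L)>c_1t.\tag{2}$$
Some macro-step in this derivation has positive height. Otherwise the derivation would be coupled, contradicting Lemma 3.3(6).

A *cycle* at $A$ is a derivation $A\Rightarrow^*xAy$ in $G$. Cycles compose by nesting, and their heights add. We number the unmatched symbols of $x$, and those of $y$, from the outside in, and call these numbers *levels*.

**The gadgets.** Consider a macro-step $A\to uBv$ of positive height. Close the contexts containing $u$ and $v$ into cycles $\alpha$ and $\beta$ at $A$. Thus the left word of $\alpha$ contains $u$, and the right word of $\beta$ contains $v$.

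The component also has a cycle at $A$ of positive height $p$, where $p$ is bounded in terms of $G$ alone. By composing $\alpha$ or $\beta$ with copies of it, we may assume that their heights satisfy
$$0<h_\beta-h_\alpha\le p.$$
Let $Q=20h_\alpha h_\beta$. Let $\tilde\alpha$ and $\tilde\beta$ be the powers of $\alpha$ and $\beta$ that have height $Q$. Define
$$\gamma_0=(\tilde\alpha\tilde\beta)^{16},\qquad\gamma_1=(\tilde\alpha^4\tilde\beta^4)^4 .$$
Both cycles have height $H=32Q$. Let $U_\sigma$ and $V_\sigma$ be the left and right words of $\gamma_\sigma$.

**Claim 4.3.** *Suppose that a word contains $U_\sigma$ and $V_{1-\sigma}$ as factors, and that $H/2$ consecutive levels of the first are joined by arcs to consecutive levels of the second. Then these factors contain a copy of $u$ and a copy of $v$, respectively, such that at most $2p$ arcs have exactly one end in the two copies.*

*Proof.* The levels of $\gamma_0$ alternate between $\alpha$-runs and $\beta$-runs of length $Q$. Those of $\gamma_1$ alternate in runs of length $4Q$. The given $16Q$ levels contain a complete run of each type on the $\gamma_1$ side. Each such run faces a complete run of each type on the $\gamma_0$ side. So there are $Q$ consecutive arcs that open within one $\alpha$-run and close within one $\beta$-run.

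Along these arcs, a copy of $u$ starts every $h_\alpha$ levels and a copy of $v$ starts every $h_\beta$ levels. Take $h_\alpha+1$ consecutive copies of $v$ that are more than $2h_\alpha$ levels away from both ends. Modulo $h_\alpha$, their starting levels advance in steps of $h_\beta-h_\alpha\in[1,p]$. Hence one of them starts within $\min\{p,h_\alpha\}$ levels of the start of a copy of $u$. Since $u$ and $v$ have the same height, all but $2p$ of their unmatched symbols are matched with each other. ∎

**The map.** Let $\mathrm{Res}(s)=r_1\cdots r_a$ and $\mathrm{Res}(s')=r'_1\cdots r'_{a'}$. In the derivation of $W$, replace each macro-step $A\to uBv$ as follows, where $A\Rightarrow^*xBy$ is a fixed derivation in $G$.

- If its height is positive, use its gadgets to write
$$A\to U_{r_1}\cdots U_{r_a}\;xBy\;V_{r'_{a'}}\cdots V_{r'_1}.$$
The words $U_{r_i}$ and $V_{r'_i}$ are the *blocks* of this step.
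- If its height is $0$, apply $n$ times a fixed cycle whose left word contains $u$, and then apply $A\to xBy$.

Call the resulting word $\Phi_0$. To obtain $\Phi$, pad all blocks with neutral letters to a common constant length $\ell$. In each series of blocks, also write $\ell$ neutral letters in the place of each star.

Item 1 of Theorem 4.1 is clear. If $\mathrm{Res}(s)=\mathrm{Res}(s')$, the replacements form a derivation in $G$, which proves Item 2.

### 4.2 Far inputs are mapped to far words

Let $(s,s')$ be $\epsilon$-far. Suppose that $\mathrm{ed}(\Phi,L)\le k$, where $k$ is a sufficiently small constant multiple of $n$. Removing the padding gives a word $z\in L$ with $\mathrm{ed}(\Phi_0,z)\le k$. Fix an optimal edit sequence, and call a factor of $\Phi_0$ *clean* if the sequence leaves it intact. In the next three paragraphs, hidden constants may depend on $W$.

The height of $\Phi_0$ is $(a-a')\sum H$, where the sum is over the macro-steps of positive height. Since $z$ is balanced, $|a-a'|\sum H\le k$.

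Fix a macro-step of positive height. In $\Phi_0$, its left series has $aH$ unmatched opening symbols, and its right series has $a'H$ unmatched closing symbols. The word between them has at most $|a-a'|\sum H\le k$ unmatched symbols. By (1), the corresponding parts of $z$ are joined by at least $aH-O(k)$ arcs. Call a block *full* if it is clean and all its $H$ unmatched symbols are ends of these arcs. At most $k$ blocks are not clean, so all but $O(k)$ blocks are full.

Map each full left block to the right block that contains the other end of the arc at its level $H/2$. All but $O(k)$ left blocks are mapped to full right blocks. A full block carries $H$ consecutive arcs. So on these blocks the map is injective and order-preserving, and each block shares at least $H/2$ arcs with its image. If every such pair encoded equal bits, $\mathrm{Res}(s)$ and $\mathrm{Res}(s')$ would have a common subsequence of length $a-O(k)$. Replacing the other $O(k)$ bits by stars would contradict $\epsilon$-farness. Hence some pair encodes different bits, and Claim 4.3 applies to it.

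For each macro-step of positive height, select the copies of $u$ and $v$ given by Claim 4.3. For each macro-step of height $0$, select a clean copy of the balanced word $u$, which exists because $k<n$.

The selected positions form a set $P$ of at most $2t$ intervals of $z$. Only $O(t)$ arcs have exactly one end in $P$, where the constant now depends only on $G$. Moreover, $z_P$ is $W$ without the at most $2t$ terminals written by ordinary productions. Claim 4.2 gives $\mathrm{ed}(W,L)=O(t)$, contradicting (2). This proves Theorem 4.1. ∎

## 5 The testers

We describe three variants of one tester.

**Theorem 5.1.** *For all constants $\epsilon,\delta>0$, the language $L$ has the following $\epsilon$-testers under edit distance.*

- *Variant N is non-adaptive and makes $O(n^{1/2+\delta})$ queries.*
- *Variant A makes $O(n^{2/5+\delta})$ queries in two rounds.*
- *If $G$ is separable, Variant S is non-adaptive and makes $O(n^{\delta})$ queries.*

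Variants N and A use the coupled cost, and Variant S uses the decoupled cost. We assume that $n$ is large, and we identify an interval with the factor of the input $w$ that it carries.

### 5.1 Assertions and reference words

**Parameters.** Let $J$ be a large constant such that $5$ divides $J+1$, and let $M=\lceil n^{1/(J+1)}\rceil$. For $0\le j\le J$, partition $[n]$ into *level-$j$ blocks* of length $b_j=M^{j+1}$, the last one possibly shorter. Let $\eta_j=\eta_0K^j$, where $K$ depends only on $G$ and $\eta_0>0$ is a small constant. Both are fixed in Section 5.5.

When discussing a level $j\ge1$, we abbreviate
$$b=b_{j-1},\qquad\eta=\eta_{j-1},\qquad\tau=\eta b/8 .$$
Let $j^*$ satisfy $j^*+1=\frac45(J+1)$, so that $b_{j^*}=\Theta(n^{4/5})$. In Variant A, the levels above $j^*$ are called *upper*. The other variants have no upper levels.

**Assertions.** The tester decides assertions about intervals of $w$. A *tree assertion* is a pair $(A,U)$, where $A$ is a nonterminal. A *pair assertion* is a triple $(C,U,V)$, where $C$ is a component and $U$ precedes $V$. Either interval may be empty, and one may be $\bot$.

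| Assertion | It is *true* if | Its *imbalance* |
|---|---|---|
| $(A,U)$ | $A\Rightarrow^*U$ in $G$ | $\mathrm{unm}(U)$ |
| $(C,U,V)$, both nonempty | $(U,V)$ is a $C$-context, and $w$ is balanced between $U$ and $V$ | $\mathrm{unm}(UV)$ |
| $(C,U,\emptyset)$ | $U$ is a factor of the left part of a $C$-context | $\mathrm{unm}(U)$ |
| $(C,U,\bot)$ | $U$ is the left part of a $C$-context | $\mathrm{cl}(U)$ |

The assertions $(C,\emptyset,V)$ and $(C,\bot,V)$ are symmetric. The *cost* of an assertion is $\mathrm{cost}_A(U)$ or $\mathrm{cost}_C(U,V)$, and its *rank* is that of its component. It is a *level-$j$ assertion* if each of its intervals lies within a level-$j$ block.

**Reference words.** Consider a level-$j$ block with $j\ge1$. By Hoeffding's inequality, $O((M/\eta)^2\log n)$ uniform samples estimate the heights of all its prefixes to within $\tau/8$, except with probability $n^{-10}$. The *reference word* of the block is any word of the same length whose prefix heights are within $\tau/8$ of these estimates. We write $\hat U$ for the restriction of the reference word to $U$.

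All upper levels share one reference word for the whole input, built with the value of $\tau$ from level $j^*+1$. It takes $\widetilde O(n^{2/5})$ queries, which form the first round of Variant A.

From now on we assume that all estimates succeed. Every interval then has its reference height within $\tau/2$ of its true height. Consequently:

> **(R)** For a concatenation of at most two intervals, the true and reference values of $\mathrm{op}$ and of $\mathrm{cl}$ differ by at most $\tau$. Imbalances, and arc counts as in (1), differ by at most $2\tau$.

At an upper level $j$, two level-$(j-1)$ blocks are *linked* if they are equal, or if the reference word has at least $\eta b/2$ arcs between them. Each block is linked to at most $1+2/\eta$ blocks.

### 5.2 The decision procedure

Each pair assertion receives a *sampled verdict*. At levels $j\ge1$, every assertion also receives a *full verdict*. The definitions are by induction on the level and then on the rank. We define all verdicts as if $w$ were known, and determine in Section 5.3 which queries are needed.

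**Algorithm 5.2** (the plan of a level-$j$ pair assertion $(C,U,V)$, for $j\ge1$).

1. *(Cells.)* Cut $U$ and $V$ into *segments* at the boundaries of level-$(j-1)$ blocks, and consider the arcs of $\hat U\hat V$. If $V=\bot$, append one virtual segment that closes all unmatched opening symbols of $\hat U$. Treat $U=\bot$ symmetrically.

   For every two segments joined by at least $\eta b$ arcs, form a *cell* $(I,I')$. Here $I$ and $I'$ are the shortest intervals that contain the opening and the closing ends of these arcs, and a virtual interval is written $\bot$. A cell is *inner* if $I$ and $I'$ both lie in $U$ or both lie in $V$. Otherwise it is *crossing*.

2. *(Singles.)* Each maximal interval of a real segment that avoids all cells is a *single*. A single $I$ stands for the assertion $(C,I,\emptyset)$ if $I\subseteq U$, and for $(C,\emptyset,I)$ if $I\subseteq V$.

3. *(Hills.)* Consider an inner cell in $U$. A *candidate* is the interval $T$ strictly between some $y\in I$ and some $y'\in I'$, provided that $\mathrm{unm}(\hat T)\le2\tau$ and the full verdict accepts $(Y,T)$ for some $Y\in\mathcal L_C\setminus C$. For inner cells in $V$, use $\mathcal R_C\setminus C$.

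   If there are candidates, choose one that minimizes the reference height of the part of $I$ up to $y$. Call it the *hill* of the cell, and remove its positions from $I$ and $I'$. Afterwards, drop every cell, single and hill that lies inside another hill.

4. If $C$ is not branching, replace each remaining inner cell by the two singles $I$ and $I'$. The plan *fails* if one of these has reference imbalance above $20\tau$.

5. At an upper level, the plan fails if the two blocks of some cell are not linked. In Variant S, replace each cell with two real intervals by the cells $(I,\bot)$ and $(\bot,I')$.

The remaining cells and singles are the *items* of the plan.

A single *passes* if the level-$(j-1)$ sampled verdict accepts its assertion. A cell *passes* if there are splittings $I=I_1I_*I_2$ and $I'=I_1'I_*'I_2'$ such that each of
$$(C,I_*,I'_*),\quad(C,I_1,\emptyset),\quad(C,I_2,\emptyset),\quad(C,\emptyset,I_1'),\quad(C,\emptyset,I_2')\tag{3}$$
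is accepted by the level-$(j-1)$ sampled verdict and has imbalance at most $20\tau$ in the level-$j$ reference. If $I'=\bot$, we set $I'_*=\bot$ and omit the last two assertions. The case $I=\bot$ is symmetric.

**Selecting items.** Let $\pi=20\ln n/(\eta_0^2M)$. All of the following marks are independent.

- In Variant N, mark each block with probability $\sqrt\pi$. An item is *selected* if all its blocks are marked.
- In Variant S, do the same with probability $\pi$. Here every item lies in one block.
- In Variant A, treat blocks of levels below $j^*$ as in Variant N. At levels $j^*,\dots,J-1$, mark each linked pair with probability $\pi$, and select an item if its pair is marked. An item within one block uses that block paired with itself.

In all variants, each item of a plan that does not fail is selected with probability at least $\pi$. Items on disjoint sets of blocks are selected independently.

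**Algorithm 5.3** (verdicts).

1. At level $0$, the sampled verdict accepts a pair assertion if its cost is at most $c\,(\text{imbalance}+1)$.
2. At level $j\ge1$, a pair assertion whose plan fails is rejected. Otherwise, the full verdict accepts if all items pass, and the sampled verdict accepts if all selected items pass.
3. At level $j\ge1$, let $(A,U)$ be a tree assertion with $A\in C$. The full verdict accepts it if there are a production $X\to\omega$ and a splitting $U=U_1ZU_2$ with the following properties.
   - We have $X\in C$, and $\omega$ contains no nonterminal of $C$.
   - The interval $Z$ splits according to $\omega$, with one position for each terminal and an interval $Z_Y$ for each occurrence of a nonterminal $Y$.
   - The assertion $(C,U_1,U_2)$ and all the assertions $(Y,Z_Y)$ are accepted by the level-$j$ full verdict and have reference imbalance at most $2\tau$.

The tester outputs the level-$J$ full verdict on $(S,[n])$.

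**Claim 5.4** (structure of plans). *Let $s$ be the total length of the intervals of a pair assertion, and let $N=s/b+5$.*

1. *There are $O(N)$ items and hills. Their intervals partition $U\cup V$, and the cells are non-crossing. Each level-$(j-1)$ block contains at most $1/\eta$ intervals of cells.*
2. *Let $(I,I')$ be a cell with two real intervals after Step 3, and let $\Gamma$ be the part of $UV$ between them. Then $\mathrm{unm}(II')\le4\tau$ and $\mathrm{unm}(\Gamma)\le4\tau$.*
3. *If the plan does not fail, the imbalances of the singles sum to at most the imbalance of the assertion plus $O(N\eta b)$.*

*Proof.* There are at most $N$ segments. Arcs do not cross, so the graph of segments joined by arcs is outerplanar and has at most $2N$ edges. In the reference word, a cell consists of two nested arcs and the positions between them, so it is closed under matching. Hence different cells are disjoint and non-crossing. Each interval of a cell has length at least $\eta b$ in Step 1. This proves Item 1.

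Before Step 3, both $\hat I\hat I'$ and $\hat\Gamma$ are balanced. If a hill is removed, then $\Gamma$ becomes that hill, and both words have at most $2\tau$ unmatched symbols. Now (R) gives Item 2.

Consider a single from Step 2. Each of its symbols that is unmatched within it in the reference is of one of two kinds. Either it contributes to the reference imbalance of the assertion, or it ends an arc between two segments that form no cell. There are at most $2N\eta b$ such arcs. The singles from Step 4 contribute at most $20\tau$ each. Now (R) gives Item 3. ∎

### 5.3 Query complexity

A sampled verdict of level $j$ and rank $k$ depends on three things:

- the reference words of its blocks;
- level-$(j-1)$ verdicts of rank $k$, on selected items only;
- level-$(j-1)$ verdicts of rank below $k$, which are used to find the hills.

The following procedure therefore supplies all sampled verdicts of rank at most $k$ within a block. Running it on two blocks also supplies the verdicts that involve both.

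**Algorithm 5.5** ($\mathrm{Query}(B,k)$). If $k=0$, do nothing. If $B$ has level $0$, read it. Otherwise, make the queries for the reference word of $B$. Then run $\mathrm{Query}(\cdot,k)$ on each marked sub-block and $\mathrm{Query}(\cdot,k-1)$ on every sub-block.

At upper levels, the same procedure runs on linked pairs instead of blocks, and it needs no new reference words. A pair of level-$j^*$ blocks is handled by running the procedure on both blocks.

The tester builds the level-$J$ reference word. It then runs $\mathrm{Query}(\cdot,D)$ on all blocks, or all linked pairs, of level $J-1$. Variants N and S are non-adaptive. In Variant A, all second-round queries are determined by the first round and the coins.

Let $q_j(k)$ bound the expected cost of the procedure at level $j$. Then $q_0(k)\le M$, $q_j(0)=0$, and
$$q_j(k)\le\widetilde O(M^2)+\sigma_j\,q_{j-1}(k)+O(M)\,q_{j-1}(k-1).$$
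Here $\sigma_j=O(\log n)$ in Variant S and at upper levels, and $\sigma_j=\widetilde O(\sqrt M)$ otherwise. Since $J$ is constant, induction gives $q_j(k)=\widetilde O\bigl(M^{k+2}\prod_{i\le j}\sigma_i\bigr)$.

The expected totals for Variants N, A and S are therefore
$$\widetilde O(M^{D+3}n^{1/2}),\qquad\widetilde O(M^{D+3}n^{2/5}),\qquad\widetilde O(M^{D+3}).$$
Choose $J$ so that $(D+3)/(J+1)<\delta$. Aborting when the number of queries exceeds $100$ times its expected bound gives the bounds of Theorem 5.1, and adds at most $0.01$ to the error probability.

### 5.4 Completeness

**Lemma 5.6.** *Every true assertion is accepted by each of its verdicts.*

*Proof.* At level $0$, a context costs at most one macro-step, and factors are covered by Lemma 3.3(4). For $j\ge1$ we use induction on the level and the rank.

For a true tree assertion, descend in its derivation tree through nonterminals of $C$ until reaching a node with no child in $C$. This node gives the splitting required by Algorithm 5.3. The resulting assertions are true and have imbalance $0$. So it suffices to treat pair assertions. We show that the plan does not fail and that every item passes.

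Fix a derivation of a $C$-context that witnesses the assertion. For an arc $\alpha$ of this context, let $Y(\alpha)$ be the nonterminal that derives its interior. We use three facts.

- If $\alpha$ joins the left part to the right part, then $Y(\alpha)\in C$.
- If $\alpha$ lies within the left (resp., right) part, then $Y(\alpha)$ is in $\mathcal L_C$ (resp., $\mathcal R_C$).
- If $\beta$ is nested in $\alpha$ and $Y(\alpha),Y(\beta)\in C$, then the interior of $\alpha$ minus the interior of $\beta$ is a $C$-context.

Every single is a factor of the appropriate part. It is therefore true, and it passes.

**Cells with two real intervals.** Let $(I,I')$ be such a cell after Step 3. Let $\alpha_1,\dots,\alpha_r$ be the true arcs between $I$ and $I'$, from the outside in. By (1) and Claim 5.4(2), we have $r\ge\min\{\mathrm{op}(I),\mathrm{cl}(I')\}-4\tau$. Therefore
$$\mathrm{unm}(I)+\mathrm{unm}(I')=\mathrm{unm}(II')+2\min\{\mathrm{op}(I),\mathrm{cl}(I')\}\le2r+12\tau.\tag{4}$$

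The arcs with $Y(\alpha_i)\in C$ form an initial part $\alpha_1,\dots,\alpha_{r'}$ of this list. We claim that $r-r'\le\tau+1$.

Suppose that $r'<r$. Then the cell is inner. The interior of $\alpha_{r'+1}$ carries a true tree assertion of lower rank, so it was a candidate in Step 3. Let $y_0$ be the opening end of $\alpha_{r'+1}$, and let $y$ be the position just before the chosen hill. Since $y_0$ is still in $I$, we have $y_0\le y$.

By the choice of the hill, $(y_0,y]$ has reference height at most $0$, and so true height at most $\tau$. This interval is a prefix of a balanced word, and the opening ends of $\alpha_{r'+2},\dots,\alpha_r$ are unmatched in it. The claim follows.

If the cell is inner and $C$ is not branching, then $r'=0$. By (4) and (R), both $I$ and $I'$ have reference imbalance at most $20\tau$. So Step 4 does not fail.

Otherwise, let $(I_*,I_*')$ be the interior of $\alpha_1$ minus the interior of $\alpha_{r'}$. If $r'=0$, take $I_*$ and $I'_*$ empty and put $I_1=I$ and $I'_1=I'$. The assertion $(C,I_*,I_*')$ is true and has imbalance $0$.

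The other four assertions in (3) are true as well. For an inner cell, this uses the fact that left and right parts have the same factors when $C$ is branching. No arc within $I$ or within $I'$ passes over an end of some $\alpha_i$. Hence, by (4), their imbalances sum to at most
$$12\tau+2(r-r')+2\le18\tau.$$
By (R) and induction, the cell passes. In Variant S, the same splittings show that $(I,\bot)$ and $(\bot,I')$ pass.

**Cells with a virtual interval.** Consider a cell $(I,\bot)$ formed in Step 1; the other case is symmetric. In the reference word, neither $I$ nor the part of $U$ after $I$ has an unmatched closing symbol. By (R), all but $2\tau$ of the true unmatched symbols of $I$ are opening symbols that remain unmatched in $U$. These open arcs that join the two parts of the witnessing context. Split $I$ just after the first and just after the last of them, or put $I_1=I$ if there are none. As above, the cell passes.

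**Links.** At an upper level, the segments of a cell are joined by at least $\eta b-2\tau$ true arcs of $UV$. If $U$ and $V$ are both nonempty, then $w$ is balanced between them, so in every case these are arcs of $w$. If the two blocks are distinct, (R) shows that the reference word has at least $\eta b-4\tau=\eta b/2$ arcs between them. So they are linked, and Step 5 does not fail. ∎

### 5.5 Soundness

**Claim 5.7.** *With probability $1-o(1)$, the following holds for every level $j\ge1$ and every pair assertion accepted by its sampled verdict. At most $\eta M$ cells do not pass, and the singles that do not pass lie in at most $\eta M$ blocks.*

*Proof.* Fix an assertion, and condition on all reference words and all marks at levels below $j-1$. This determines the plan and the items that pass. The selection depends only on the marks at level $j-1$.

Suppose that one of the two bounds is violated. Each block contains at most $1/\eta$ intervals of cells. So we can greedily find at least $\eta^2M/2$ items that do not pass and that lie on disjoint sets of blocks. The probability that none of them is selected is at most $e^{-\pi\eta^2M/2}\le n^{-10}$. A union bound over the $O(n^4)$ assertions completes the proof. ∎

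Assume from now on that this event holds.

**Lemma 5.8.** *There are constants $K_1\le\dots\le K_D$, depending only on $G$, such that the following hold with $K=3K_D+3$.*

1. *A level-$j$ pair assertion accepted by its sampled verdict has cost at most $\eta_jb_j+c\cdot\text{imbalance}$.*
2. *Let $j\ge1$, and consider an assertion of rank $k$ and total length $s$ that is accepted by its full verdict. If it is a pair assertion, its cost is at most $K_k\eta(s+b)+c\cdot\text{imbalance}$. If it is a tree assertion, its cost is at most $K_k\eta(s+b)$.*

*Proof.* Item 1 holds at level $0$ because $\eta_0b_0\ge c$ for large $n$. Let $j\ge1$ and use induction on the level and the rank. Hidden constants below depend only on $G$.

We first bound the cost of a pair assertion by the costs of the parts of its plan. Consider the cells as they are before Step 5, and process the part of the plan in $U$ from the inside out.

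- A hill $T$ satisfies $\mathrm{cost}_C(T,\lambda)\le\mathrm{cost}_Y(T)+c$, by Lemma 3.3(2).
- Adjacent processed intervals are joined by Lemma 3.3(1).
- An inner cell $(I,I')$ remains only if $C$ is branching. If it surrounds a processed interval $\Gamma$, then Lemma 3.3(1,3) gives
$$\mathrm{cost}_C(I\Gamma I',\lambda)\le\mathrm{cost}_C(I,I')+\mathrm{cost}_C(\Gamma,\lambda)+2c.$$

Process the part in $V$ symmetrically. Then nest the crossing cells and the processed intervals by Lemma 3.3(1). With $N$ as in Claim 5.4, we obtain
$$\mathrm{cost}_C(U,V)\le\sum_{\text{singles}}\mathrm{cost}+\sum_{\text{cells}}\mathrm{cost}+\sum_{\text{hills}}\mathrm{cost}+O(N).\tag{5}$$

We now bound the three sums.

- By Item 1 at level $j-1$, a passing single costs at most $\eta b+c\cdot\text{imbalance}$. By Claim 5.4(3), the passing singles cost at most $O(N\eta b)$ plus $c$ times the imbalance of the assertion.
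- A passing cell is assembled from the assertions in (3), each of imbalance at most $22\tau$. So it costs $O(\eta b)$. In Variant S, if both $(I,\bot)$ and $(\bot,I')$ pass, then Lemma 3.3(5) and Claim 5.4(2) give $\mathrm{cost}_C(I,I')=O(\eta b)$.
- The hills are disjoint and have lower rank. By Item 2 for lower ranks, they cost $O(K_{k-1}\eta(s+Nb))$ in total. There are no hills when $k=1$.

Since $Nb=O(s+b)$, this proves Item 2 for pair assertions, provided that $K_k$ is large enough in terms of $K_{k-1}$.

An accepted tree assertion is assembled by Lemma 3.3(1) and one production. Its parts are a pair assertion of imbalance at most $4\tau$ and at most two tree assertions of lower rank. This proves Item 2 for tree assertions, after increasing $K_k$.

For Item 1, apply (5) again. A cell costs at most $2b$, and the singles within one block cost at most $b$ in total. By Claim 5.7, the items that do not pass add at most $3\eta Mb=3\eta b_j$. Since $s\le2b_j$, the total cost is at most $(3K_D+3)\eta b_j+c\cdot\text{imbalance}$, as required. ∎

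*Proof of Theorem 5.1.* The query bounds were shown in Section 5.3. All estimates succeed with probability $1-o(1)$. If $w\in L$, then Lemma 5.6 shows that the final verdict accepts.

Conversely, suppose that the final verdict accepts. Lemma 5.8 gives $\mathrm{cost}_S(w)\le2K_D\eta_{J-1}n\le\eta_Jn$. In Variants N and A, Lemma 3.3(6) gives $\mathrm{ed}(w,L)\le c\,\eta_Jn$. In Variant S, separability gives $\mathrm{ed}(w,L)\le c'\eta_Jn$. Choose $\eta_0$ small enough that the relevant bound is at most $\epsilon n$ and that $\eta_J\le1$. ∎

### 5.6 Deriving the main theorems

Theorem 1.4 is given by Variants A and N. (The empty language is trivial to test.)

For Theorem 1.3, suppose that $L$ has a neutral letter. By Lemma 3.5, all three variants also give testers under Hamming distance. If $G$ is separable, Variant S gives the first case.

Otherwise, Theorem 4.1 turns a tester for $L$ into a tester for $\mathtt{ResStringEq}$, without increasing its query complexity or its adaptivity. This applies to both distances, since edit distance is at most twice Hamming distance. Padding with neutral letters extends the reduction to all large lengths. Theorem 3.1 now gives the lower bounds of the second case, and Variants A and N give its upper bounds. The two cases clearly exclude each other. ∎

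## Appendix A: Proof of Lemma 3.3

**Items 1, 2, 3 and 6.** The macro-step $A\to B$ with empty words connects any two nonterminals of a component, which gives Item 1. For Item 2, use a fixed derivation $A\Rightarrow^*xYyBv$, and pay for its constantly many steps and symbols. For Item 3, complete the inner nonterminal with a shortest word, and apply Item 2 with $Y\in C$. For Item 6, replace each coupled macro-step by a derivation in $G$, which adds $O(1)$ symbols per step.

**Item 4.** Deleting the unmatched symbols of $z$ leaves at most $\mathrm{unm}(z)+1$ balanced factors. By Item 1, it suffices to show that each nonempty balanced factor $y$ costs $O(1)$.

Such a factor is produced by a chain $X\Rightarrow^*yX'$ within the derivation of the context. If $y$ lies in the left part, the chain is either entirely on the spine or entirely off it. If $y$ lies in the right part, the chain is off the spine.

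In the first case, $(y,\lambda)$ is itself a $C$-context. In the second case, $X$ belongs to $\mathcal L_C$ or $\mathcal R_C$, according to the side. Completing $X'$ and attaching $X$ by a fixed derivation gives a $C$-context that consists of $y$ and $O(1)$ other symbols. One macro-step suffices in both cases.

**Item 5.** Take optimal derivations for $(u,\bot)$ and $(\bot,v)$, with total cost $t$. The left yield of the first is a concatenation of $O(t)$ pieces of three kinds:

- single terminals;
- balanced yields of sub-derivations rooted in $\mathcal L_C$;
- left parts of macro-steps.

The right yield of the second decomposes in the same way. Let $h$ and $h'$ be the total heights of the left parts and of the right parts. Then $|h-h'|\le\mathrm{unm}(uv)+O(t)$.

A left part can be cut just after any of its unmatched symbols, giving two left parts. A right part can be cut just before any of its unmatched symbols, giving two right parts. With $O(t)$ cuts, we group the outermost $\min\{h,h'\}$ levels of the two lists into $O(t)$ pairs of equal height, in nested order. Left parts of height $0$ are paired with $\lambda$. Each pair is a decoupled macro-step.

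The leftover parts cost $O(t+|h-h'|)$ by Item 4. Attach the sub-derivations by Item 2, delete the single terminals, and join everything by Item 1. The total is $O(t+\mathrm{unm}(uv)+1)$. ∎

## Appendix B: Proof of Lemma 3.5

Let $|w|=n$, and let $z\in L$ satisfy $\mathrm{ed}(w,z)=k\le\epsilon'n$. We construct a word in $L$ of length $n$ within Hamming distance $\epsilon n$ of $w$.

Let $s$ be a large constant. By the standard partition of binary trees [Fre97], a derivation tree of $z$ splits into $O(n/s)$ connected pieces with at most $s$ terminals each. Each piece is a complete subtree, a context, or a single node, and so occupies at most two intervals of $z$.

By removing repetitions of nonterminals along paths, any piece can be *shrunk* to a subsequence of at most $s_0$ terminals without leaving $L$. The constant $s_0\ge2$ depends only on $G$.

*Pin* each interval of a piece that is longer than $s_0$ and is left intact by the edits, placing it at its position in $w$. The pinned intervals divide the rest of the word into gaps. The *overflow* of a gap is the amount, if any, by which its number of symbols of $z$ exceeds its number of positions of $w$. Initially, the total overflow is at most $k$.

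While some gap overflows, take an adjacent pinned interval, shrink its piece, and unpin the intervals of that piece. Merging gaps never increases the total overflow, and shrinking frees at least one position in the overflowing gap. So the process ends within $k$ steps.

At all times, only $O(s_0n/s+ks)$ of the original symbols of $z$ lie outside pinned intervals. For a sufficiently large $s$, and then a sufficiently small $\epsilon'$, this is less than $|z|$. Hence an adjacent pinned interval always exists.

At the end, write the remaining symbols of each gap into its positions, and fill the unused positions with the neutral letter. The resulting word is in $L$, has length $n$, and agrees with $w$ on the pinned intervals. Its Hamming distance from $w$ is $O(s_0n/s+ks)$, which is at most $\epsilon n$ for suitable $s$ and $\epsilon'$. ∎
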